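# Post's Theorem for Synthetic Oracle Computations without Stalling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forster, Kirst, and Mück model oracle computations in the Calculus of Inductive Constructions (CIC) by partial trees of questions and outputs. Their main result is that a predicate $p$ Turing-reduces to $q$ if $p$ and its complement are semi-decidable relative to $q$. We give a direct proof, which interleaves two trees by two recursive equations and verifies the result in two short inductive lemmas. The idea is that a computation that has to wait can ask a dummy question and discard the answer.

The proof covers arbitrary types of inputs and questions. Its only logical assumption is $\forall y.\,q\,y\lor\neg q\,y$, so in classical logic it gives the full theorem. The printed statement of the theorem omits this assumption. We show that it cannot be omitted: for arbitrary $q$ the statement is not provable in CIC, although it holds up to a double negation.

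## 1 Introduction

Synthetic computability [2,9] treats the functions of a constructive foundation as algorithms, so that no machine model is needed. Forster, Kirst, and Mück [6] extend this approach to oracles. They represent an oracle computation by a partial function that maps the answers received so far to the next question or to the output. Their main result, $\mathsf{PT}$, is the relativised form of Post's theorem [8] that a set is decidable if it and its complement are semi-decidable.

Informally, one runs both semi-deciders in parallel. The formal difficulty is that a tree can only ask, output, or diverge, whereas a scheduler must also be able to wait. The proof in [6, Section 9 and Appendix B] therefore introduces trees that carry a state and may *stall*. Its scheduler has seven clauses and stores a pending question, a step index, and a log of who asked which question. Two translations lead back to ordinary trees, and the invariants are left to the Coq code.

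We avoid this machinery by two observations. First, if the oracle answers every question, then waiting can be simulated by a question whose answer is ignored. Secondly, a tree that has received an answer can be replaced by the corresponding subtree, so nothing has to be logged.

One point about the statement needs care. A parallel run asks the questions of both semi-deciders, including the one that will never accept. The oracle $q$ answers a question $y$ exactly if $q\,y\lor\neg q\,y$. We thus assume that $q$ is *classical*, meaning that this disjunction holds for all $y$. It is a proposition and provides no decider for $q$, and under the law of excluded middle ($\mathsf{LEM}$) it is no restriction. In [6], $\mathsf{PT}$ is printed without this assumption and described as constructive. We do not prove that axiom-free statement, because it has no proof.

***Contribution.*** We prove $\mathsf{PT}$ from the definitions alone, without axioms for classical $q$ and hence for all $q$ under $\mathsf{LEM}$ (Theorem 5). For arbitrary $q$, the same reduction is sound and is complete up to double negation (Corollary 6). The unrestricted statement is not provable in CIC, even for an oracle with two questions (Theorem 8).

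***Outline.*** Section 2 recalls the definitions. Section 3 constructs the interleaving, from which Section 4 derives $\mathsf{PT}$. Section 5, on which the proof does not depend, treats the assumption on $q$. Section 6 discusses related work, and Appendix A lists the operations on partial values.

## 2 Oracle Computations and Turing Reductions

All definitions are those of [6]. We write $u\triangleright v$ if the partial value $u$ has value $v$, and $\rho^n u$ for the optional result of evaluating $u$ for $n$ steps.

A *tree* is a partial function $\sigma:A^*\rightharpoonup Q+O$ on lists of answers, with values written $\mathsf{ask}\,y$ and $\mathsf{out}\,o$. Its *root* is $\sigma[\,]$, and its *children* are the trees $\sigma@a:=\lambda l.\,\sigma(a::l)$ for $a:A$. An *oracle* is a relation $R:Q\to A\to\mathbb P$. It is *total* if $\forall y.\exists a.\,R\,y\,a$.

We write $\sigma\Downarrow_R o$ if there is an interrogation ending in $o$, that is, if there are $y_1,\dots,y_m$ and $a_1,\dots,a_m$ with

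$$\sigma[a_1,\dots,a_{i-1}]\triangleright\mathsf{ask}\,y_i\ \text{ and }\ R\,y_i\,a_i\quad(1\le i\le m),\qquad \sigma[a_1,\dots,a_m]\triangleright\mathsf{out}\,o.$$

We omit $R$ when it is clear, and say that $\sigma$ *halts* if $\sigma\Downarrow o$ for some $o$. Splitting off the first question shows that $\Downarrow$ is generated by two rules, with induction on $m$ as rule induction:

$$\frac{\sigma[\,]\triangleright\mathsf{out}\,o}{\sigma\Downarrow o}\ (\mathrm{Out})\qquad\qquad\frac{\sigma[\,]\triangleright\mathsf{ask}\,y\qquad R\,y\,a\qquad\sigma@a\Downarrow o}{\sigma\Downarrow o}\ (\mathrm{Ask})$$

In particular, the root of a halting tree has a value. Totality will only be used through the following fact.

**Lemma 1.** *Let $R$ be total. If the root of $\sigma$ has a value and all children of $\sigma$ halt, then $\sigma$ halts.*

*Proof.* If the value is an output, use (Out). If it is a question, take an answer to it and use (Ask). ∎

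A functional $F:(Q\to A\to\mathbb P)\to I\to O\to\mathbb P$ is *computable* if there is a family of trees $\tau$ with $F\,R\,i\,o\leftrightarrow\tau\,i\Downarrow_R o$ for all $R,i,o$. A predicate $p$ has the complement $\overline p\,x:=\neg p\,x$ and the characteristic relation given by $\hat p\,x\,\mathsf{true}:=p\,x$ and $\hat p\,x\,\mathsf{false}:=\neg p\,x$. For $p:X\to\mathbb P$ and $q:Y\to\mathbb P$, Turing reducibility and relative semi-decidability are

$$\begin{aligned}p\preceq_{\mathsf T}q&\;:=\;\exists F\text{ computable}.\ \forall x\,b.\ \hat p\,x\,b\leftrightarrow F\,\hat q\,x\,b,\\ \mathcal S_q(p)&\;:=\;\exists F\text{ computable}.\ \forall x.\ p\,x\leftrightarrow F\,\hat q\,x\,\star,\end{aligned}$$

where $\star$ is the element of the unit type $\mathbf 1$. Note that $q$ is classical exactly if $\hat q$ is total.

## 3 Interleaving of Oracle Computations

We let two trees take turns. In round $n$, the tree whose turn it is evaluates its root for $n$ steps. If a value appears, it is played and the tree moves to a child. Otherwise a *default* is played and the tree stays where it is.

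Formally, fix a default $d:Q+O$, best thought of as a dummy question, and set

$$(\mathsf{act}_n\,\sigma,\ \mathsf{next}_n\,\sigma\,a):=\begin{cases}(v,\ \sigma@a)&\text{if }\rho^n(\sigma[\,])=\mathsf{Some}\,v,\\(d,\ \sigma)&\text{if }\rho^n(\sigma[\,])=\mathsf{None}.\end{cases}$$

The interleaved tree is defined by structural recursion on the answer list:

$$\begin{aligned}M_n(\sigma,\sigma')\,[\,]&:=\mathsf{ret}\,(\mathsf{act}_n\,\sigma),\\M_n(\sigma,\sigma')\,(a::l)&:=M_{n+1}(\sigma',\ \mathsf{next}_n\,\sigma\,a)\;l.\end{aligned}$$

So the root of $M_n(\sigma,\sigma')$ always has a value, and its child at $a$ is $M_{n+1}(\sigma',\mathsf{next}_n\,\sigma\,a)$. We first check, for an arbitrary oracle, where its outputs come from.

**Lemma 2 (Soundness).** *If $M_n(\sigma,\sigma')\Downarrow o$, then $d=\mathsf{out}\,o$ or $\sigma\Downarrow o$ or $\sigma'\Downarrow o$.*

*Proof.* By induction on the derivation, for all $n,\sigma,\sigma'$.

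In case (Out) we have $\mathsf{act}_n\,\sigma=\mathsf{out}\,o$. So either $d=\mathsf{out}\,o$, or $\sigma[\,]\triangleright\mathsf{out}\,o$ and hence $\sigma\Downarrow o$.

In case (Ask) we have $\mathsf{act}_n\,\sigma=\mathsf{ask}\,y$, $R\,y\,a$, and $M_{n+1}(\sigma',\mathsf{next}_n\,\sigma\,a)\Downarrow o$. By the inductive hypothesis, only the case $\mathsf{next}_n\,\sigma\,a\Downarrow o$ remains. If $\rho^n(\sigma[\,])=\mathsf{None}$, this tree is $\sigma$. Otherwise it is $\sigma@a$ and $\sigma[\,]\triangleright\mathsf{ask}\,y$, so (Ask) yields $\sigma\Downarrow o$. ∎

Next, neither tree can prevent the other from finishing.

**Lemma 3 (Fairness).** *Let $R$ be total. If $\sigma\Downarrow o$, then $M_n(\sigma,\sigma')$ and $M_n(\sigma',\sigma)$ halt for all $n$ and $\sigma'$.*

*Proof.* Let $H_n(\sigma)$ state that $M_n(\sigma,\sigma')$ halts for all $\sigma'$. Every child of $M_n(\sigma',\sigma)$ has the form $M_{n+1}(\sigma,\sigma'')$, so Lemma 1 gives, for all $n,\sigma,\sigma'$,

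$$H_{n+1}(\sigma)\ \to\ M_n(\sigma',\sigma)\text{ halts}.\tag{$*$}$$

It thus suffices to prove $\forall n.\,H_n(\sigma)$, which we do by induction on $\sigma\Downarrow o$. Let $v$ be the value of $\sigma[\,]$ and let $\rho^k(\sigma[\,])=\mathsf{Some}\,v$.

Suppose first that $\rho^n(\sigma[\,])=\mathsf{Some}\,v$, so the root of $M_n(\sigma,\sigma')$ has value $v$. In case (Out), $v$ is an output and we are done. In case (Ask), we have $v=\mathsf{ask}\,y$ and $R\,y\,a$, and the inductive hypothesis gives $H_{n+2}(\sigma@a)$. By $(*)$ the child $M_{n+1}(\sigma',\sigma@a)$ halts, and by (Ask) so does $M_n(\sigma,\sigma')$.

This covers all $n\ge k$, so we may proceed by downward induction on $n$. In the remaining case $\rho^n(\sigma[\,])=\mathsf{None}$, we have $n<k$ and already know $H_{n+2}(\sigma)$. Every child of $M_n(\sigma,\sigma')$ is now $M_{n+1}(\sigma',\sigma)$, which halts by $(*)$. Lemma 1 concludes the proof. ∎

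If $Q$ has an element $y_0$, as for $Q=\mathbb N$, we can take $d:=\mathsf{ask}\,y_0$. In general, the trees themselves supply a default.

**Theorem 4.** *There is a binary operation $\parallel$ on trees such that for every oracle $R$:*

1. *If $\sigma\parallel\sigma'\Downarrow o$, then $\sigma\Downarrow o$ or $\sigma'\Downarrow o$.*
2. *If $R$ is total and $\sigma$ or $\sigma'$ halts, then $\sigma\parallel\sigma'$ halts.*

*Proof.* Let $u$ be the partial value that uses $\mu$ to find the least $n$ for which $\rho^n(\sigma[\,])$ or $\rho^n(\sigma'[\,])$ has the form $\mathsf{Some}\,v$, and returns this $v$, preferring $\sigma$. Then $u$ has a value if either root has one, and a value of $u$ is a value of one of the roots. Making the default explicit, set

$$(\sigma\parallel\sigma')\,l:=u\mathbin{>\!\!>\!\!=}\lambda d.\ M^d_0(\sigma,\sigma')\,l.$$

If $u\triangleright d$, then $\sigma\parallel\sigma'$ and $M_0^d(\sigma,\sigma')$ have the same values on all lists, and hence the same outputs.

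For 1, the root of $\sigma\parallel\sigma'$ has a value, so $u\triangleright d$ for some $d$. By Lemma 2, only the case $d=\mathsf{out}\,o$ remains. Since $d$ is the root value of $\sigma$ or $\sigma'$, (Out) applies.

For 2, one of the roots has a value, so $u\triangleright d$ for some $d$, and Lemma 3 applies. ∎

## 4 Post's Theorem ($\mathsf{PT}$)

It remains to label the outputs of the two semi-deciders.

**Theorem 5 ($\mathsf{PT}$).** *Let $p:X\to\mathbb P$ and $q:Y\to\mathbb P$, where $q$ is classical. If $\mathcal S_q(p)$ and $\mathcal S_q(\overline p)$, then $p\preceq_{\mathsf T}q$. In particular, under $\mathsf{LEM}$ this holds for all $p$ and $q$.*

*Proof.* Take the trees semi-deciding $p$ and $\overline p$. Using bind, replace the value $\mathsf{out}\,\star$ by $\mathsf{out}\,\mathsf{true}$ in the former and by $\mathsf{out}\,\mathsf{false}$ in the latter. The questions are unchanged, so the resulting families $\tau_{\mathsf{true}}$ and $\tau_{\mathsf{false}}$ satisfy

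$$\tau_b\,x\Downarrow_{\hat q}o\ \leftrightarrow\ o=b\,\land\,\hat p\,x\,b.$$

The functional $F\,R\,x\,o:=(\tau_{\mathsf{true}}\,x\parallel\tau_{\mathsf{false}}\,x)\Downarrow_R o$ is computable by definition. By Theorem 4 (1), $F\,\hat q\,x\,o$ implies $\hat p\,x\,o$.

Conversely, assume $\hat p\,x\,b$. Then $\tau_b\,x$ halts, so Theorem 4 (2) gives $F\,\hat q\,x\,o$ for some $o$. Hence $\hat p\,x\,o$, and $o=b$ because $p\,x$ and $\neg p\,x$ exclude each other. ∎

Without any assumption on $q$, the same argument loses only a double negation.

**Corollary 6.** *For arbitrary $q$, if $\mathcal S_q(p)$ and $\mathcal S_q(\overline p)$, then there is a computable $F$ with $F\,\hat q\,x\,b\to\hat p\,x\,b$ and $\hat p\,x\,b\to\neg\neg F\,\hat q\,x\,b$ for all $x$ and $b$.*

*Proof.* Take $F$ as above. The first implication did not use totality. For the second, replace "halts" by its double negation in Lemma 1, and in the conclusions of Lemma 3 and Theorem 4 (2). Lemma 1 then holds for $R=\hat q$, because $\neg\neg(q\,y\lor\neg q\,y)$ is provable. The other steps establishing halting are implications, which lift through $\neg\neg$. ∎

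## 5 Oracles That Are Not Classical

We now show that no other construction removes the assumption on $q$. The reason is that a reduction must commit to its first question before it knows which semi-decider will accept.

For propositions $T$ and $E$, let $D:=E\lor\neg E$ and define $p:\mathbf 1\to\mathbb P$ and $q:\mathbb B\to\mathbb P$ by

$$p\,\star:=\neg T,\qquad q\,\mathsf{true}:=T\land D,\qquad q\,\mathsf{false}:=\neg T\land D.$$

**Lemma 7.** *We have $\mathcal S_q(p)$ and $\mathcal S_q(\overline p)$. Moreover, let $\sigma$ satisfy $\forall b.\ \hat p\,\star\,b\leftrightarrow\sigma\Downarrow_{\hat q}b$. Then:*

1. *If $\neg T\lor\neg\neg T$, then $\sigma[\,]$ has a value.*
2. *If $\sigma[\,]$ has a value, then $(T\to D)\lor(\neg T\to D)$.*

*Proof.* Since $\neg\neg D$, we have $\neg q\,\mathsf{true}\leftrightarrow\neg T$ and $\neg q\,\mathsf{false}\leftrightarrow\neg\neg T$. So $p$ is semi-decided by asking $\mathsf{true}$ and accepting on a negative answer, and $\overline p$ likewise by asking $\mathsf{false}$.

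Claim 1 holds because $\sigma$ halts in both cases. For claim 2, we inspect the value.

- If it is $\mathsf{out}\,\mathsf{true}$, then $\neg T$, and $T\to D$ holds vacuously.
- If it is $\mathsf{out}\,\mathsf{false}$, then $\neg\neg T$, and $\neg T\to D$ holds vacuously.
- If it is $\mathsf{ask}\,\mathsf{true}$, assume $T$. Then $\sigma$ halts, so this question has an answer. A negative answer contradicts $T$, and a positive one yields $D$. Thus $T\to D$.
- If it is $\mathsf{ask}\,\mathsf{false}$, the same argument with $\neg T$ in place of $T$ gives $\neg T\to D$. ∎

With Markov's principle, claim 1 implies that $\sigma[\,]$ always has a value, so unrestricted $\mathsf{PT}$ yields $(T\to E\lor\neg E)\lor(\neg T\to E\lor\neg E)$. This formula is not intuitionistically valid. It fails in the Kripke model with two chains of two worlds above the root, where $T$ holds on one chain and $E$ only at the two top worlds.

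For CIC itself, we can do without Markov's principle by using that every well-typed term has a normal form [11]. We fix any axiom-free implementation of partial values.

**Theorem 8.** *CIC without axioms does not prove that $\mathcal S_q(p)$ and $\mathcal S_q(\overline p)$ imply $p\preceq_{\mathsf T}q$ for all $p:\mathbf 1\to\mathbb P$ and $q:\mathbb B\to\mathbb P$.*

*Proof.* Consider a context containing only variables of type $\mathbb P$. Such variables can be neither applied nor matched on, so every normal term of inductive type begins with a constructor. Hence, in such a context, provable existentials have witnesses, provable disjunctions have a provable disjunct, and $\bot$ is not provable.

Suppose the statement were provable. In the context $\Gamma:=(T,E:\mathbb P)$ we would obtain a term $\sigma$ provably satisfying the hypothesis of Lemma 7. Let $\sigma_0$ arise from $\sigma$ by substituting $\bot$ for $T$ and $E$. By Lemma 7 (1), there are closed $n$ and $v$ for which $\rho^n(\sigma_0[\,])=\mathsf{Some}\,v$ is provable.

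In $\Gamma$, the term $\rho^n(\sigma[\,])$ reduces to $\mathsf{None}$ or to some $\mathsf{Some}\,v'$. The former is impossible, since reduction is preserved by substitution. So $\sigma[\,]$ provably has a value, and by Lemma 7 (2) one of $T\to D$ and $\neg T\to D$ is provable in $\Gamma$.

Substituting $\top$ or $\bot$ for $T$ gives a proof of $E\lor\neg E$ in the context $E:\mathbb P$, and hence a proof of $E$ or of $\neg E$. Substituting $\bot$ or $\top$ for $E$ then proves $\bot$, a contradiction. ∎

## 6 Discussion

*Comparison of the Proofs.* Sections 2 to 4 use no lemma of [6]. The dummy question replaces stalling, and passing to children replaces the state, so neither the auxiliary forms of interrogation nor their translations are needed. Since only one tree acts per round, no question is ever pending. We also need no invariant on answer lists and no determinacy of the oracle.

The scheduler of [6] forwards the questions of both semi-deciders as ours does, and so relies on their being answered. Theorem 8 concerns the statement as printed. We have not inspected the Coq development, which may well carry the assumption. The only application of $\mathsf{PT}$ in [6] uses a decidable oracle, which is classical, and is therefore covered by Theorem 5.

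*Related Work.* Dovetailing two semi-deciders is Post's idea [8]. Its step-indexed rendering for trees, and the notation for subtrees, come from [6], which contains the only earlier proof we know for this notion of reducibility. Inspecting the first question, as in Lemma 7, also follows an argument in [6, Section 2], where it separates sequential from modulus continuity. The trees themselves derive from work of van Oosten [7] and Escardó [5].

Letting suspended computations take turns is a standard technique, found in Claessen's concurrency monad [4] and in Capretta's racing of delayed values [3]. Stalling corresponds to the silent steps of interaction trees [12], and padding an algorithm with redundant queries is folklore. Our contribution is to combine these devices so that the interleaving is an ordinary tree, defined by structural recursion. Swan [10] proves a parallel search lemma in a different setting, where oracles are modalities and additional axioms are available. Ahman and Bauer [1] develop the general theory of such modalities.

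*Future Work.* The proofs above have not been mechanised. It would also be interesting to determine the exact logical strength of unrestricted $\mathsf{PT}$, which follows from $\mathsf{LEM}$ but is not provable in CIC.

## A Glossary of Definitions

We write $\mathbb P$ for the universe of propositions, $\mathbb B$ for the booleans, and $A^*$ for lists over $A$. As in [6], partial values form an abstract type $\mathcal P V$, and $U\rightharpoonup V$ abbreviates $U\to\mathcal PV$. The operations are specified as follows.

- *Return:* $\mathsf{ret}\,v\triangleright v$.
- *Divergence:* $\mathsf{undef}$ has no value.
- *Bind:* $(u\mathbin{>\!\!>\!\!=}f)\triangleright w$ if and only if $u\triangleright v$ and $f\,v\triangleright w$ for some $v$.
- *Search:* $\mu f\triangleright n$ if and only if $f\,n\triangleright\mathsf{true}$ and $f\,m\triangleright\mathsf{false}$ for all $m<n$.
- *Step-indexed evaluation:* $u\triangleright v$ if and only if $\rho^n u=\mathsf{Some}\,v$ for some $n$. Moreover, $\rho^n u=\mathsf{Some}\,v$ implies $\rho^m u=\mathsf{Some}\,v$ for all $m\ge n$.

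By the last item, a partial value has at most one value.
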